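\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}

\title{A short proof that the integral trace form determines real $S_n$ number
fields of restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

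\begin{abstract}
Mantilla-Soler and Rivera proved that two totally real $S_n$ number fields with
isometric integral trace forms are isomorphic when a certain factor $d_s$ of
their discriminant is small compared with $n$. We give a short proof of all three
cases of their theorem. The Smith normal form replaces the analysis of local
fields, and a count of subsets replaces the classification of the subgroups of
index $n$ in $S_n$. Only one of the two fields has to be an $S_n$ field. A few
more lines relax the hypothesis $d_s^2\le n$ to $d_s^2<n^n$.
\end{abstract}

\section{Introduction}

We begin with the statements. We then recall earlier work, and say which steps of
the proof are borrowed from it and which are new.

\subsection{Main results}

The \emph{integral trace form} of a number field $K$ is its ring of integers
$O_K$ with the pairing $(x,y)\mapsto\Tr_{K/\Q}(xy)$. Its determinant is the
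discriminant $d_K$. A field $K$ of degree $n$ is an \emph{$S_n$ field} if
$G:={\rm Gal}(\overline{\Q}/\Q)$ induces every permutation of the $n$ embeddings
of $K$ into $\overline{\Q}\subset\C$. It is \emph{tame} if none of its primes is
wildly ramified over $\Q$.

\begin{definition}[\cite{MR}]\label{ds}
Let $K,L$ be number fields. Write $e_p(K)$ for the largest ramification index
over $p$ in $K$. The integer $d_s=d_s(K,L)$ is what remains of $d_K$ after
removing the full power of each odd prime $p$ with $e_p(K)=e_p(L)=2$. The product
of the primes dividing $d_s$ is denoted $\rad(d_s)$.
\end{definition}

Our aim is a simple proof of the following result. It is the main theorem of
Mantilla-Soler and Rivera \cite[Theorem 5.2]{MR}, who also assume that $L$ is an
$S_n$ field.

\begin{teo}[cf.\ Theorem \ref{Main}]
Let $K$ be a totally real $S_n$ field of degree $n$ and let $L$ be a number
field. Assume one of the following:
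\begin{enumerate}[(i)]
\item $n\ge d_s^2$;
\item $n\ge\rad(d_s)^2$, and $K$ is tame;
\item $n\ge\rad(d_s)^2$, and every wildly ramified prime of $K$ or $L$ lies over
$2$ and has ramification index $2$.
\end{enumerate}
Then $K$ and $L$ have isometric integral trace forms if and only if $K\cong L$.
\end{teo}

\subsubsection{Some by-products}

The same lemmas give a much weaker sufficient condition, which as far as we know
is new.

\begin{teo}[cf.\ Theorem \ref{Sharper}]
The conclusion above also holds if {\rm (i)--(iii)} are replaced by the
hypothesis $d_s^2<n^n$.
\end{teo}

\begin{example}
In degree $10$, condition (i) asks for $d_s\le3$, and conditions (ii) and (iii)
ask that $d_s$ be a power of $2$ or of $3$. The new condition allows every
$d_s<100000$.
\end{example}

We also reprove, by one argument for all degrees, the theorem of \cite{MR} on
fields whose ramification indices are at most $2$ (Theorem \ref{Quadratic}). In
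\cite{MR} the cubic case of that theorem is deduced from \cite{M1}.

\subsection{Earlier work and motivation}

A quadratic field is determined by its discriminant, but a field of higher degree
need not be. Whether the integral trace form does better depends on the signature
and on the Galois group.

\begin{itemize}
\item[(a)] For cyclic fields of given degree and signature, the form carries no
more information than the discriminant. This is due to Conner and Perlis
\cite{CP} in odd prime degree and to Bola\~nos and Mantilla-Soler \cite{BM} for
tame fields. The general case is treated in a recent preprint of Zhang \cite{Zh}.

\item[(b)] For tame fields that are not totally real, Mantilla-Soler \cite{M2}
showed that the isometry class of the form is decided by local invariants.

\item[(c)] For totally real cubic fields of fundamental discriminant, the form
determines the field. Mantilla-Soler \cite{M1} proved this with Bhargava's
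composition of cubes.

\item[(d)] The result in (c) was extended to all degrees in Rivera's thesis
\cite{Ri} and in \cite{MR}, where the theorem above is proved. An application to
shapes of number fields is given in \cite{MR2}.
\end{itemize}

The proof in \cite{MR} is the only earlier proof of the theorem that we know. It
attaches to an isometry an orthogonal matrix $U$, whose entries are called
Casimir elements and are permuted by $G$. It bounds their denominators, using
that an isometry preserves the inverse different, and ends with the inequality of
the arithmetic and geometric means. \emph{We take this plan from \cite{MR}.}
What we change is the work needed to carry it out.

\subsubsection{Where the proof becomes simpler}

The hardest step of \cite{MR} is the bound on denominators
\cite[Lemma 4.1 and Proposition 4.2]{MR}. There the two fields are split into
their completions. Explicit integral bases and their duals are then computed over
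maximal unramified subfields, using the structure of tame extensions, with a
separate discussion of wild quadratic extensions.

We choose instead global bases that put the trace form in Smith normal form. Each
entry of $U$ becomes a sum of terms $xy/a$, where $x$ and $y$ are algebraic
integers, $a$ is a \emph{rational} integer, and both $x/a$ and $y/a$ lie in
inverse differents. Suppose that both differents divide $\sqrt p$ at the primes
over $p$. If $p\nmid a$, the term is $p$-integral. If $p\mid a$, it is again
$p$-integral, because it equals $a\cdot(x/a)\cdot(y/a)$. The same dichotomy
handles the wild primes over $2$. This is Lemma \ref{Key}(b), the main new step.

There are two other savings. The proof in \cite[\S3]{MR} that non-isomorphic
$S_n$ fields are linearly disjoint relies on the list of subgroups of index $n$
in $S_n$, with an exceptional case for $n=6$. We need only that $\binom nk>n$ for
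$1<k<n-1$. (Counting an orbit of subsets is of course a standard device for
permutation groups.) Finally, the general theory of Casimir pairings in
\cite[\S2]{MR} is replaced by one matrix product. Beyond basic Galois theory and
algebraic number theory, the proof quotes only the two textbook facts
\eqref{Different} about the different.

\subsection{Outline of the paper}

The matrix $U$ is defined in \S\ref{Matrix}. In \S\ref{Criterion} we show that a
single rational entry of $U$ forces $K\cong L$, and in \S\ref{Integrality} we
bound the denominators of $U$. The main theorem follows at the start of
\S\ref{Consequences}. The rest of that section contains the by-products.

\section{The matrix of an isometry}\label{Matrix}

In \S\S\ref{Matrix}--\ref{Integrality}, $K$ is a totally real field of degree $n$
and $\phi:O_K\to O_L$ is a bijective isometry of integral trace forms, extended
$\Q$-linearly to $K$. Then $L$ has degree $n$, and it is totally real because its
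trace form is positive definite. The letters $\sigma$ and $\tau$ run over the
embeddings into $\overline{\Q}$ of $K$ and of $L$, respectively. Recall that the
different $\D_K$ is defined by
$\D_K^{-1}=\{x\in K:\Tr_{K/\Q}(xO_K)\subseteq\Z\}$.

The Smith normal form of a Gram matrix of $O_K$ gives two $\Z$-bases $(x_i)$ and
$(w_i)$ of $O_K$, and positive integers $a_1,\dots,a_n$, such that
\[
\bigl(\Tr_{K/\Q}(w_ix_j)\bigr)_{i,j}=A:={\rm diag}(a_1,\dots,a_n).
\]
Put $y_i:=\phi(w_i)\in O_L$. The element $x_i/a_i$ pairs integrally with the
basis $(w_j)$ of $O_K$, and $y_i/a_i$ pairs integrally with the basis
$(\phi(x_j))$ of $O_L$. Thus
\begin{equation}\label{Dual}
x_i/a_i\in\D_K^{-1}\qquad\text{and}\qquad y_i/a_i\in\D_L^{-1}.
\end{equation}

\begin{definition}\label{DefU}
Let $U=(u_{\sigma,\tau})$ be the real $n\times n$ matrix with entries
\[
u_{\sigma,\tau}:=\sum_{i=1}^n\frac{\sigma(x_i)\,\tau(y_i)}{a_i}.
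\]
\end{definition}

\begin{lemma}\label{Orthogonal}
The matrix $U$ is orthogonal, and $g(u_{\sigma,\tau})=u_{g\sigma,g\tau}$ for all
$g\in G$.
\end{lemma}

\begin{proof}
Let $X=(\sigma(x_i))$, $W=(\sigma(w_i))$ and $Y=(\tau(y_i))$, with rows indexed
by embeddings. We have $W^tX=A$, so $U=XA^{-1}Y^t=(W^t)^{-1}Y^t$. Since $\phi$ is
an isometry, $Y^tY=W^tW$. Hence $UU^t=(W^t)^{-1}Y^tYW^{-1}=I$. The second claim
is clear from the definition.
\end{proof}

\section{An isomorphism criterion}\label{Criterion}

The positions at which $U$ takes a given rational value form a $G$-stable set.
For an $S_n$ field there are very few such sets.

\begin{proposition}\label{Rational}
If $K$ is an $S_n$ field and some entry of $U$ is rational, then $K\cong L$.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Let $r$ be a rational entry and put
$T_\tau:=\{\sigma:u_{\sigma,\tau}=r\}$. By Lemma \ref{Orthogonal},
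$T_{g\tau}=gT_\tau$ for $g\in G$. As $G$ is transitive on the $\tau$, all the
sets $T_\tau$ have the same size $k\ge1$. Also $k<n$, since a constant matrix is
singular.

Because $K$ is an $S_n$ field, every set of $k$ embeddings of $K$ has the form
$gT_\tau=T_{g\tau}$. So $\binom nk\le n$, and $k$ is $1$ or $n-1$. Fix $\tau$.
Either $T_\tau$ or its complement is a singleton $\{\sigma\}$, and every $g$ that
fixes $\tau$ must fix this $\sigma$. By Galois theory
$\sigma(K)\subseteq\tau(L)$, and both fields have degree $n$.
\end{proof}

\section{Integrality of the entries}\label{Integrality}

Let $p$ be a prime and let $v$ be a valuation of $\overline{\Q}$ extending $v_p$,
so that $v(p)=1$. For each $\sigma$ we have $v\circ\sigma=v_\p/e$, where $\p$ is
a prime of $K$ over $p$ and $e$ is its ramification index. Put
$\delta_\sigma:=v_\p(\D_K)/e\ge0$, so that $v(\sigma(x))\ge-\delta_\sigma$ for
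all $x\in\D_K^{-1}$. Define $\delta_\tau$ in the same way for $L$. We use two
classical facts, valid for any number field:
\begin{equation}\label{Different}
\delta_\sigma\le1-\frac1e+v_p(e),\qquad\qquad
\sum_\sigma\delta_\sigma=v_p(d_K).
\end{equation}
The first is the Dedekind--Hensel bound $v_\p(\D_K)\le e-1+v_\p(e)$
\cite[III, (2.6)]{Ne}. The second says that $\D_K$ has norm $|d_K|$
\cite[III, (2.9)]{Ne}, since a prime $\p$ of residue degree $f$ arises from
exactly $ef$ embeddings.

\begin{lemma}\label{Key}
For all $\sigma$ and $\tau$ the following hold.
\begin{enumerate}[(a)]
\item $v(u_{\sigma,\tau})\ge-\delta_\sigma$.
\item If $s$ is an integer and $\delta_\sigma,\delta_\tau\le s+\frac12$, then
$v(u_{\sigma,\tau})\ge-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to bound each summand $z$ in Definition \ref{DefU}. Dropping the
index $i$, write it in three ways:
\[
z=\sigma(x/a)\,\tau(y)=a^{-1}\sigma(x)\,\tau(y)=a\,\sigma(x/a)\,\tau(y/a).
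\]
By \eqref{Dual}, the first expression gives $v(z)\ge-\delta_\sigma$, which proves
(a). For (b), note that $v(a)$ is an integer. If $v(a)\le s$, the second
expression gives $v(z)\ge-s$. If $v(a)\ge s+1$, the third gives
$v(z)\ge s+1-\delta_\sigma-\delta_\tau\ge-s$.
\end{proof}

\begin{proposition}\label{Denominators}
The entries of $d_sU$ are algebraic integers. So are the entries of
$\rad(d_s)\,U$, provided that $K$ is tame, or that every wildly ramified prime of
$K$ or $L$ lies over $2$ and has ramification index $2$.
\end{proposition}

\begin{proof}
We check an entry $u=u_{\sigma,\tau}$ at every $p$ and $v$, estimating
$\delta_\sigma$ and $\delta_\tau$ by \eqref{Different} and applying Lemma
\ref{Key}.
\begin{itemize}
\item If $p\nmid d_K$, then $\delta_\sigma=0$, so $v(u)\ge0$ by (a).
\item If $p\mid d_K$ and $p\nmid d_s$, then $p$ is odd and $e_p(K)=e_p(L)=2$.
Hence $\delta_\sigma,\delta_\tau\le\frac12$, so $v(u)\ge0$ by (b).
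\item If $p\mid d_s$, then $\delta_\sigma\le v_p(d_K)=v_p(d_s)$, so
$v(d_su)\ge0$ by (a).
\end{itemize}
This proves the first claim. For the second it remains to see that $v(u)\ge-1$
when $p\mid d_s$. If $K$ is tame at $p$, then $\delta_\sigma<1$ and (a) applies.
Otherwise $p=2$, and each ramification index over $2$ in $K$ or $L$ is odd or
equal to $2$. Then $\delta_\sigma,\delta_\tau\le\frac32$ and (b) applies with
$s=1$.
\end{proof}

\section{Arithmetic consequences}\label{Consequences}

A rational entry of $U$ will come from the classical argument below, which plays
the same role in \cite[Proposition 4.5]{MR}.

\begin{lemma}\label{Means}
Let $\alpha_1,\dots,\alpha_N$ be real algebraic integers whose product is
rational. If $\sum\alpha_i^2\le N$, then some $\alpha_i$ is $0$ or $\pm1$.
\end{lemma}

\begin{proof}
If no $\alpha_i$ is $0$, then $\prod\alpha_i^2$ is a positive integer, so
$1\le(\prod\alpha_i^2)^{1/N}\le\frac1N\sum\alpha_i^2\le1$. Equality of the two
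means forces every $\alpha_i^2$ to be $1$.
\end{proof}

\begin{theorem}\label{Main}
Let $K$ be a totally real $S_n$ field of degree $n$ and let $L$ be a number
field. Assume one of the following:
\begin{enumerate}[(i)]
\item $n\ge d_s^2$;
\item $n\ge\rad(d_s)^2$, and $K$ is tame;
\item $n\ge\rad(d_s)^2$, and every wildly ramified prime of $K$ or $L$ lies over
$2$ and has ramification index $2$.
\end{enumerate}
Then $K$ and $L$ have isometric integral trace forms if and only if $K\cong L$.
\end{theorem}

\begin{proof}
An isomorphism of fields restricts to an isometry. Conversely, let $U$ be the
matrix of an isometry. Put $m=d_s$ in case (i), and $m=\rad(d_s)$ in cases (ii)
and (iii). By Proposition \ref{Denominators}, the $n^2$ real numbers
$mu_{\sigma,\tau}$ are algebraic integers. By Lemma \ref{Orthogonal}, their
product is fixed by $G$, hence rational, and the sum of their squares is
$m^2n\le n^2$. Lemma \ref{Means} shows that $U$ has a rational entry, and
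Proposition \ref{Rational} gives $K\cong L$.
\end{proof}

\subsection{Further consequences}

The proof of the main theorem is now complete. It used only that each
$\delta_\sigma$ is at most $v_p(d_K)$. Using that their \emph{sum} is $v_p(d_K)$
gains a factor $n$ in the exponent.

\begin{theorem}\label{Sharper}
Let $K$ be a totally real $S_n$ field of degree $n$ and let $L$ be a number field
with $d_s^2<n^n$. Then $K$ and $L$ have isometric integral trace forms if and
only if $K\cong L$.
\end{theorem}

\begin{proof}
Given an isometry, let $P\in\Q$ be the product of all the entries of $U$. If
$p\nmid d_s$, then $v_p(P)\ge0$ by Proposition \ref{Denominators}. If
$p\mid d_s$, then Lemma \ref{Key}(a) and \eqref{Different} give
$v_p(P)\ge-n\sum_\sigma\delta_\sigma=-n\,v_p(d_s)$. Hence $d_s^nP\in\Z$. The
$n^2$ numbers $u_{\sigma,\tau}^2$ have arithmetic mean $1/n$, so
$P^2\le n^{-n^2}$ and
\[
(d_s^nP)^2\le\bigl(d_s^2/n^n\bigr)^n<1.
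\]
Thus $P=0$. Some entry of $U$ is therefore $0$, and Proposition \ref{Rational}
applies.
\end{proof}

\begin{remark}
For $n\ge2$ this contains cases (i) and (ii) of Theorem \ref{Main}. Indeed, if
$K$ is tame then $v_p(d_K)\le n-1$ by \eqref{Different}, so (ii) gives
$d_s^2\le\rad(d_s)^{2(n-1)}\le n^{n-1}$.
\end{remark}

The next result is \cite[Theorem 5.3]{MR}, again with no hypothesis on the Galois
group of $L$. For $n\ge4$ it follows from Theorem \ref{Main}(iii). Subtracting
$1$ from the entries of $2U$ gives a proof that covers cubic fields too.

\begin{theorem}\label{Quadratic}
Let $K$ be a totally real $S_n$ field of degree $n$ and let $L$ be a number
field. Assume that no ramification index of $K$ or $L$ exceeds $2$. Then $K$ and
$L$ have isometric integral trace forms if and only if $K\cong L$.
\end{theorem}

\begin{proof}
Let $\phi$ be an isometry. The $n$ numbers $\tau(\phi(1))$ are nonzero and their
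squares add up to $\Tr_{K/\Q}(1)=n$. So $\phi(1)=\pm1$ by Lemma \ref{Means}, as
in \cite[Lemma 5.1]{MR}. Replacing $\phi$ by $-\phi$ if necessary, assume
$\phi(1)=1$. In the proof of Lemma \ref{Orthogonal} we found $U^tW=Y$, which says
that $\tau\circ\phi=\sum_\sigma u_{\sigma,\tau}\,\sigma$. Evaluating at $1$ shows
that each column of $U$ has sum $1$. Therefore
\[
\sum_{\sigma,\tau}(2u_{\sigma,\tau}-1)^2=4n-4n+n^2=n^2.
\]
Since $d_K=d_L$, the same primes ramify in $K$ and in $L$, so $d_s$ is a power of
$2$. By Proposition \ref{Denominators} the numbers $2u_{\sigma,\tau}-1$ are
algebraic integers, and their product is rational because $G$ permutes them. Now
apply Lemma \ref{Means} and Proposition \ref{Rational}.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.4]{MR}}]
Two totally real fields of fundamental discriminant are isomorphic if their
integral trace forms are isometric.
\end{corollary}

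\begin{proof}
Kondo \cite{Ko} proved that a field of degree $n$ whose discriminant $d$ is that
of a quadratic field is an $S_n$ field, and that its Galois closure is unramified
over $\Q(\sqrt d)$ at all finite primes. Its ramification indices are thus at
most $2$, and Theorem \ref{Quadratic} applies.
\end{proof}

\end{document}
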